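\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\To}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RMap}{\mathbf{R}\mathrm{Map}}
\newcommand{\ho}{\operatorname{\mathsf{Ho}}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\alg}{\mathbf{Alg}}
\newcommand{\ogrp}{\omega\text{-}\mathbf{Groupoid}}
\newcommand{\joyal}{\varTheta}
\newcommand{\nerf}{\mathscr{N}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
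\newcommand{\cU}{\mathscr{U}}
\newcommand{\groth}{{\textstyle\int}}

\title[Weak higher groupoids and Theorem A]{Weak Higher Groupoids\\ and Quillen's Theorem A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cisinski's theorem that the homotopy type of
a space is naturally determined by its fundamental weak $\omega$-groupoid,
together with the equivalence of homotopy categories behind it. The main
step is an induction on connectivity, using Quillen's Theorem~A.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck proposed in \cite{Gr} that homotopy types should be described
by weak $\infty$-groupoids. Batanin \cite{Ba} defined such groupoids by
means of contractible $\omega$-operads and attached one, $\Pi_\infty(X)$,
to each space $X$. Berger \cite{Be} supplied a class of weak equivalences
between them. Cisinski \cite[Corollary 4.6]{Ci} then showed that
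$$\Pi_\infty:\ho(\Top)\To\ho(\ogrp)$$
is faithful and conservative. He deduced this from a stronger statement
\cite[Theorem 4.4]{Ci}: for every contractible $\omega$-operad $A$ mapping
to Batanin's topological operad, the corresponding functor
$\ho(\Top)\to\ho(\alg_A)$ is an equivalence. His proof compares derived
realization functors in order to apply Berger's homotopy theory. This
involves model structures on cellular sets, on simplicial $A$-cellular sets
and on simplicial $A$-algebras, Quillen equivalences relating them to
spaces, and a passage from simplicial to discrete objects
\cite[3.9, 4.11, 4.13, 4.14, 4.17]{Be}.

This note proves both statements, with the same hypotheses and the same weak
equivalences (Theorem \ref{main} and Corollary \ref{groupoids}), without any
of these results. We use classical facts on nerves of small categories and
homotopy colimits. The only theorem taken from \cite{Be} is the purely
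algebraic description of algebras by their nerves. Everything rests on one
observation (Theorem \ref{key}). Suppose that an $A$-algebra $C$ has a
vertex $v$ receiving an arrow from every vertex, that the same holds in each
$C(a,v)$, and so on. Then the category of trees over $C$ is contractible,
because each layer of the hypothesis gives one more degree of connectivity.
From there, a standard bisimplicial argument recovers $X$ from
$\Pi_\infty(X)$, and a Grothendieck construction connects any algebra to an
ordinary category.

Several ingredients have precedents. The hypothesis on $C$ is a variant of
the existence of a quasi-final object, in the sense of Ara and Maltsiniotis
\cite{AM1} (see Chiche \cite{Ch} for $2$-categories). They derive the
contractibility of \emph{strict} $\omega$-categories with such an object
from a higher categorical Theorem~A. The path categories in the proof of
\ref{key} are modelled on the necklace categories of Dugger and Spivak
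\cite{DS}. Section~\ref{secwe} adapts the last vertex functor of Quillen and
Illusie \cite{Il} and Thomason's use of the Grothendieck construction
\cite{Th}. For strict $\omega$-categories, Theorem \ref{algcat} also follows
from the work of Gagna \cite{Ga} and the comparison of nerves in \cite{AM2}.
Finally, a proof of the homotopy hypothesis for Grothendieck's coherators is
given in the recent preprint \cite{OA}. It concerns freely generated
theories with inverses among their operations, and weak equivalences defined
by homotopy groups. We do not use it, and we make no claim that $\Pi_\infty$
is an equivalence onto $\ho(\ogrp)$.

\section{Trees and operads}

\begin{paragr}\label{graphs}
An \emph{$\omega$-graph} is a globular set; its $0$-cells will be called
\emph{vertices}. For vertices $a,b$ of $X$, we write $X(a,b)$ for the
$\omega$-graph whose $n$-cells are the $(n+1)$-cells of $X$ with $0$-source
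$a$ and $0$-target $b$. To give $X$ is to give its set of vertices and the
$\omega$-graphs $X(a,b)$. Let $\overline n$ be the $n$-globe. A map
$q:X\to Y$ is a \emph{trivial fibration} if it has the right lifting
property against all the inclusions $\partial\overline n\to\overline n$,
$n\geq 0$. Such a map is surjective on vertices, and its pullbacks, as well
as the maps $X(a,b)\to Y(qa,qb)$, are again trivial fibrations.

Given $\omega$-graphs $X_1,\dots,X_m$, $m\geq0$, let
$X=\langle X_1,\dots,X_m\rangle$ have vertices $0,\dots,m$, with
$X(i-1,i)=X_i$ and all other $X(i,j)$ empty. We put
$\Sigma Y=\langle Y\rangle$. Let $\omega$ be the free strict
$\omega$-category monad. Its usual description \cite[Chapter 8]{Le} shows
that $\omega(X)$ has the same vertices as $X$, and that
\begin{equation}\label{free}
\omega(X)(i,j)=
\begin{cases}
\omega(X_{i+1})\times\dots\times\omega(X_j)&\text{if $i\leq j$,}\\
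\varnothing&\text{if $i>j$.}
\end{cases}
\end{equation}

\emph{Trees}, that is, globular pasting schemes, are the $\omega$-graphs
generated inductively by the rule that $T=\langle T_1,\dots,T_m\rangle$ is a
tree whenever $T_1,\dots,T_m$ are. The case $m=0$ gives $\overline 0$. We
write $V(T)=\{0<\dots<m\}$, denote the last vertex $m$ by $\top$, and let
$T[i,j]=\langle T_{i+1},\dots,T_j\rangle$ be the part of $T$ between the
vertices $i\leq j$. Gluing the last vertex of a tree $S$ to the first vertex
of $T$ gives a tree $S\vee T$. Trees and maps of $\omega$-graphs form a
category $\joyal_0$.
\end{paragr}

\begin{paragr}
An \emph{$\omega$-operad} is a monad $A$ on $\omega$-graphs together with a
map of monads $p:A\to\omega$ whose naturality squares are cartesian. It is
\emph{contractible} if each $p:A(X)\to\omega(X)$ is a trivial fibration. We
regard $X$ as a subgraph of $A(X)$. Note that $A(X)$ may have more vertices
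than $X$.

Let $\alg_A$ be the category of $A$-algebras. The category $\joyal_A$ has
the trees as objects and the algebra maps $A(S)\to A(T)$ as arrows. The
\emph{nerve} of an algebra $C$ is the presheaf on $\joyal_A$ given by
$$\nerf_A(C)(T)=\Hom_{\alg_A}(A(T),C)=\Hom(T,C).$$
Its category of elements $\joyal_A/C$ consists of the pairs $(T,x)$, where
$x:A(T)\to C$ is an algebra map. The next result will be used only for the
Grothendieck construction, in \ref{defgroth}--\ref{algcat}.
\end{paragr}

\begin{thm}[C. Berger]\label{nerve}
The functor $\nerf_A$ is fully faithful. If the restriction to $\joyal_0$
of a presheaf on $\joyal_A$ is $T\mapsto\Hom(T,X)$ for some $\omega$-graph
$X$, then this presheaf is the nerve of an $A$-algebra structure on $X$.
\end{thm}

\begin{proof}
This is \cite[Theorem 1.17]{Be}; a general treatment is in \cite{BMW}.
\end{proof}

\begin{lemma}\label{restrict}
An arrow $f:A(S)\to A(T)$ of $\joyal_A$ induces, functorially, an
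order-preserving map $\bar f:V(S)\to V(T)$, $i\mapsto pf(i)$. Moreover, $f$
sends the subalgebra $A(S[i,j])$ into the subalgebra
$A(T[\bar f(i),\bar f(j)])$.
\end{lemma}

\begin{proof}
By \eqref{free}, $\omega(T[i,j])$ is the full subgraph of $\omega(T)$ on
the vertices $i,\dots,j$. As $p$ is cartesian, $A(T[i,j])$ is its inverse
image in $A(T)$. Let $f':\omega(S)\to\omega(T)$ be the strict
$\omega$-functor which agrees with $pf$ on $S$. Then $f'p=pf$, and $\bar f$
is the effect of $f'$ on vertices. It preserves the order, because
$\omega(T)(i,j)$ is nonempty exactly when $i\leq j$, and likewise for $S$.
Functoriality and the last assertion now follow from $f'p=pf$.
\end{proof}

\begin{paragr}
A \emph{bipointed} algebra is an algebra with an ordered pair of vertices.
We always bipoint $A(T)$ by $(0,\top)$. The following is a form of the
familiar construction of hom-objects in a weak higher category (compare
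\cite[Section 9.3]{Le}).
\end{paragr}

\begin{lemma}\label{hom}
For every contractible $\omega$-operad $A$, there is a contractible
$\omega$-operad $A'$ with the following property. If $(C,a,b)$ is a
bipointed $A$-algebra, then $C(a,b)$ is an $A'$-algebra, and
$\joyal_{A'}/C(a,b)$ is isomorphic to the category of bipointed algebra maps
$A(\Sigma S)\to C$, where $S$ is a tree, with commutative triangles of
bipointed algebra maps as arrows.
\end{lemma}

\begin{proof}
The functor $(C,a,b)\mapsto C(a,b)$, from bipointed algebras to
$\omega$-graphs, has the left adjoint $X\mapsto(A(\Sigma X),0,1)$. Let
$$A'(X)=A(\Sigma X)(0,1)$$
be the monad of this adjunction. As for any adjunction, the right adjoint
lifts to $A'$-algebras, and the lifted functor identifies bipointed maps
$A(\Sigma X)\to C$ with $A'$-algebra maps $A'(X)\to C(a,b)$. This gives the
isomorphism of categories. The same construction applied to $\omega$ returns
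the monad $\omega$, by \eqref{free}. Hence $p$ induces a map of monads
$A'\to\omega$. It is cartesian and consists of trivial fibrations, since
passing to hom-graphs preserves pullbacks and trivial fibrations.
\end{proof}

\section{Conical algebras}

\begin{paragr}
Homotopical terms are applied to small categories and functors through the
simplicial nerve $N$. In particular, a natural transformation is a homotopy,
and a category with an initial object is contractible. We take
$(-1)$-connected to mean nonempty. A map is \emph{$n$-connected} if it is
bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, at all base
points. For a functor $u:I\to J$, the \emph{slice} $u/j$ is the category of
pairs $(i,u(i)\to j)$, and the \emph{coslice} $j\backslash u$ is the
category of pairs $(i,j\to u(i))$. We need Theorem~A in the following
well-known form.
\end{paragr}

\begin{thm}[D. Quillen]\label{thmA}
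Let $k\geq-1$. If all the slices of $u:I\to J$, or all its coslices, are
$k$-connected, then $u$ is $(k+1)$-connected. In that case, if $I$ is
$l$-connected for some $l\leq k+1$, then so is $J$. If all the slices are
contractible, then $u$ is a weak equivalence.
\end{thm}

\begin{proof}
The proof of \cite[Theorem A]{Qu} identifies $Nu$, up to weak equivalence,
with $\hocolim_{j}N(u/j)\to\hocolim_{j}\ast=NJ$. This is the realization of
a map of simplicial spaces which in each degree is a sum of maps
$N(u/j)\to\ast$. These are $(k+1)$-connected, and realization preserves
degreewise $(k+1)$-connected maps \cite[Lemma 2.4]{ER}. For coslices, pass
to opposite categories.
\end{proof}

\begin{definition}
An $\omega$-graph $X$ is \emph{$(-1)$-conical} if it has a vertex. It is
\emph{$(k+1)$-conical} if it has a vertex $v$ such that $X(a,v)$ is
$k$-conical for every vertex $a$. It is \emph{conical} if it is $k$-conical
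for all $k\geq -1$. These terms apply to an algebra through its underlying
$\omega$-graph.
\end{definition}

\begin{lemma}\label{examples}
Finite products of conical $\omega$-graphs are conical, and so is the source
of a trivial fibration with conical target. If $A$ is a contractible
$\omega$-operad and $T$ is a tree, then $A(T)$ and $A(T)(0,\top)$ are
conical.
\end{lemma}

\begin{proof}
The first sentence holds for $k$-conical $\omega$-graphs by induction on
$k$: take the tuple of the vertices $v$ in the case of a product (possibly
with no factors), and a lift of $v$ in the case of a trivial fibration. By
\eqref{free} and induction on $T$, each $\omega(T)(i,\top)$ is conical, and
therefore so is $\omega(T)$. It remains to use the trivial fibrations
$A(T)\to\omega(T)$ and $A(T)(0,\top)\to\omega(T)(0,\top)$.
\end{proof}

\begin{thm}\label{key}
Let $A$ be a contractible $\omega$-operad and $C$ an $A$-algebra. If $C$ is
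$k$-conical, then $\joyal_A/C$ is $k$-connected. In particular, if $C$ is
conical, then $\joyal_A/C$ is contractible.
\end{thm}

\begin{proof}
We argue by induction on $k$, for all $A$ and $C$ at once. The case $k=-1$
is clear. Assume the result for $k$, and let $v$ be a vertex of $C$ such
that every $C(a,v)$ is $k$-conical. Consider the following subcategories of
$\joyal_A/C$.
\begin{itemize}
\item $\cE(C)$ has all the objects, and the arrows $A(S)\to A(T)$ which send
vertices of $S$ to vertices of $T$.
\item $\cF\subset\cE(C)$ has the objects $(T,x)$ with $x(\top)=v$, and the
arrows which preserve $\top$.
\item $\cP_a\subset\cF$, for a vertex $a$ of $C$, has the objects with
$x(0)=a$, and the arrows which also preserve $0$.
\end{itemize}

\emph{Step 1: $\cP_a$ is $k$-connected.} By Lemma \ref{hom}, the objects of
the form $(\Sigma S,x)$ span a full subcategory $\joyal_{A'}/C(a,v)$ of
$\cP_a$. The slice of this inclusion over $(T,x)$ is the category of all
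bipointed maps $A(\Sigma S)\to A(T)$, which is $\joyal_{A'}/A(T)(0,\top)$ by
the same lemma. The subcategory and the slices are $k$-connected, by Lemma
\ref{examples} and the induction hypothesis for $A'$. So Theorem \ref{thmA}
applies.

\emph{Step 2: $\cE(C)$ is $(k+1)$-connected.} The category $\cF$ has the
initial object $(\overline0,v)$. By Theorem \ref{thmA} and Step 1, it is
enough to show that the coslice $\cU$ of $\cF\to\cE(C)$ under an object
$(S,x)$ is homotopy equivalent to $\cP_a$, where $a=x(\top)$. An object of
$\cU$ is a triple $(T,y,f)$, with $(T,y)$ in $\cF$ and $f:(S,x)\to(T,y)$ in
$\cE(C)$. Cutting $T$ at the vertex $f(\top)$ gives, by Lemma
\ref{restrict}, a functor
$$\rho:\cU\To\cP_a,\qquad (T,y,f)\longmapsto
\big(T[f(\top),\top],\ \text{restriction of $y$}\big).$$
Since $A(S\vee U)$ is the pushout of $A(S)\leftarrow A(\overline0)\to A(U)$,
gluing gives a functor
$$\lambda:\cP_a\To\cU,\qquad (U,z)\longmapsto
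\big(S\vee U,\ (x,z),\ \text{inclusion of $A(S)$}\big).$$
We have $\rho\lambda=1$. The maps
$$(f,\text{inclusion}):A\big(S\vee T[f(\top),\top]\big)\To A(T)$$
are arrows of $\cU$ and form a natural transformation $\lambda\rho\to1$, as
one sees on each of the two pieces of the pushout. Thus $\rho$ is a homotopy
equivalence.

\emph{Step 3: $\joyal_A/C$ is $(k+1)$-connected.} The slice of
$\cE(C)\to\joyal_A/C$ over $(T,x)$ is $\cE(A(T))$. As $A(T)$ is conical,
Step 2 applies to it as well as to $C$. Hence $\cE(C)$ and all the slices
are $(k+1)$-connected, and we conclude by Theorem \ref{thmA}.
\end{proof}

\begin{cor}\label{trivfib}
Let $A$ be a contractible $\omega$-operad. Then $\joyal_A$ is contractible.
If an algebra map $C\to D$ is a trivial fibration of $\omega$-graphs, then
$\joyal_A/C\to\joyal_A/D$ is a weak equivalence.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{key} for the terminal algebra. For the
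second, the slice over $(T,x)$ is $\joyal_A/(C\times_DA(T))$. The projection
$C\times_DA(T)\to A(T)$ is a trivial fibration, so its source is conical and
the slice is contractible.
\end{proof}

\section{Homotopy types of algebras}\label{secwe}

\begin{paragr}\label{defwe}
In this section, $A$ is any contractible $\omega$-operad. Write $\RMap$ for
derived mapping spaces, both for simplicial sets and for simplicial
presheaves on $\joyal_A$ with the termwise weak equivalences. A simplicial
presheaf $F$ is \emph{local} if it sends the arrows of $\joyal_0$ to weak
equivalences. A map of algebras $C\to D$ is a \emph{weak equivalence} if
$$\RMap(\nerf_AD,F)\To\RMap(\nerf_AC,F)$$
is a weak equivalence for all local $F$. This says that its nerve becomes
invertible in the left Bousfield localization at the maps of trees, which is
Berger's definition as used in \cite[3.4, 4.1, 4.2]{Ci}. Inverting these
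maps gives $\ho(\alg_A)$.

For a simplicial presheaf $F$, let $\|F\|$ be its homotopy colimit, that is,
the diagonal of the bisimplicial set
$$(q,n)\longmapsto\coprod_{T^0\to\dots\to T^q\text{ in }\joyal_A}F(T^q)_n .$$
Thus $\|\nerf_AC\|=N(\joyal_A/C)$. A bisimplicial map which is a weak
equivalence on all rows, or on all columns, is one on the diagonal
\cite[Chapter IV]{GJ}. Hence $\|F\|\to\|G\|$ is a weak equivalence if all
the maps $F(T)\to G(T)$ are, or if all the maps $\|F_n\|\to\|G_n\|$ are. We
recall two more classical facts, valid over any small category.
\begin{itemize}
\item[(a)] The homotopy colimit is derived left adjoint to the constant
diagram functor: $\RMap(\|F\|,Y)\simeq\RMap(F,Y)$
\cite[Chapter XII]{BK}.
\item[(b)] If $F$ sends all arrows to weak equivalences, then $F(T)$ is the
homotopy fibre of $\|F\|\to N\joyal_A$ over $T$ \cite[Lemma IV.5.7]{GJ}.
\end{itemize}
\end{paragr}

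\begin{prop}\label{we}
A map of algebras $C\to D$ is a weak equivalence if and only if the functor
$\joyal_A/C\to\joyal_A/D$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $F$ be local, and let $W$ be the class of arrows of $\joyal_A$ which $F$
sends to weak equivalences. It contains $\joyal_0$ and has the two out of
three property. An arrow $a:A(\overline0)\to A(T)$ is a vertex of $A(T)$,
lying over a vertex $i$ of $T$. By contractibility, the identity $1$-cell of
$i$ in $\omega(T)$ lifts to a $1$-cell $h:A(\overline1)\to A(T)$ from $i$ to
$a$. If $s,t:\overline0\to\overline1$ are the two vertices, then $hs=i$
gives $h\in W$, and so $a=ht\in W$. Precomposing an arbitrary arrow with a
vertex now shows that $W$ contains all arrows.

Since $\joyal_A$ is contractible (\ref{trivfib}), fact (b) shows that each
$F(T)\to\|F\|$ is a weak equivalence. In other words, the unit of the
adjunction (a) is invertible at $F$. So the local presheaves are, up to
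termwise weak equivalence, exactly the constant ones. By (a), the map
$C\to D$ is then a weak equivalence if and only if
$\|\nerf_AC\|\to\|\nerf_AD\|$ is.
\end{proof}

\begin{paragr}\label{defgroth}
Let $I$ be a small category and $Z:I\to\alg_A$ a functor. Its
\emph{Grothendieck construction} is the $\omega$-graph $\groth Z$ whose
vertices are the pairs $(i,a)$, with $a$ a vertex of $Z(i)$, and in which
\begin{equation}\label{homgroth}
(\groth Z)\big((i,a),(j,b)\big)=\coprod_{\alpha:i\to j}Z(j)(\alpha_*a,b).
\end{equation}
Consider a map from a tree $T=\langle T_1,\dots,T_m\rangle$ to $\groth Z$.
Each $T_r$ is connected, so it lands in a single summand of
\eqref{homgroth}. Moreover $T[0,r]=T[0,r-1]\vee\Sigma T_r$. Such a map
therefore amounts to a pair $(u,y)$, where $u:V(T)\to I$ is a functor and
$$y_r:A(T[0,r])\To Z(u(r)),\qquad r\in V(T),$$
is a family of algebra maps, natural in $r$. By Lemma \ref{restrict}, the
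arrows $f:A(S)\to A(T)$ act functorially on these pairs by
$$f^*(u,y)=(u\bar f,y'),\qquad y'_r=y_{\bar f(r)}\circ f|_{A(S[0,r])} .$$
For $f$ in $\joyal_0$, this is just precomposition of maps to $\groth Z$.
Theorem \ref{nerve} thus makes $\groth Z$ an $A$-algebra. There is a
\emph{last vertex functor}
$$\ell_Z:\joyal_A/\groth Z\To I,\qquad (T,u,y)\longmapsto u(\top),$$
which sends $f$ to the image under $u$ of $\bar f(\top)\leq\top$.
\end{paragr}

\begin{lemma}\label{last}
If every $Z(i)$ is conical, then $\ell_Z$ is a weak equivalence.
\end{lemma}

\begin{proof}
Fix an object $j$ of $I$, and let $Z_j$ be the composite of $Z$ with
$I/j\to I$. A functor $u:V(T)\to I$ with an arrow $u(\top)\to j$ is the same
as a functor $V(T)\to I/j$. Hence $\ell_Z/j=\joyal_A/\groth Z_j$. By
\eqref{homgroth}, for any $\alpha:i\to j$ we have
$$(\groth Z_j)\big((\alpha,a),(1_j,v)\big)=Z(j)(\alpha_*a,v).$$
So $\groth Z_j$ is conical because $Z(j)$ is. Apply Theorems \ref{key} and
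\ref{thmA}.
\end{proof}

\begin{thm}\label{algcat}
The functor $E:C\mapsto\joyal_A/C$ induces an equivalence of categories
$\ho(\alg_A)\to\ho(\cat)$.
\end{thm}

\begin{proof}
By Proposition \ref{we}, $E$ preserves and reflects weak equivalences. For a
small category $I$, let $\iota(I)$ be the Grothendieck construction of the
constant functor on $I$ with value the terminal algebra. Lemma \ref{last}
gives a natural weak equivalence $\ell:E\iota(I)\to I$. In particular,
$\iota$ preserves weak equivalences. It remains to join $C$ to $\iota E(C)$
by natural weak equivalences.

Let $Z:E(C)\to\alg_A$ be the functor $(T,x)\mapsto A(T)$. Its values are
conical, so $\ell_Z:E(\groth Z)\to E(C)$ is a weak equivalence. Define
algebra maps, natural in $C$,
$$C\xleftarrow{\ \varepsilon\ }\groth Z\xrightarrow{\ \pi\ }\iota E(C)$$
by their effect on nerves: $\pi(u,y)=u$ and $\varepsilon(u,y)=x\circ y_\top$,
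where $u(\top)=(U,x)$. The naturality of $y_r$ in $r$ shows that
$\varepsilon$ commutes with the operators $f^*$. It also shows that the
arrows
$$y_\top:(T,x\circ y_\top)\To(U,x)$$
of $E(C)$ form a natural transformation $E(\varepsilon)\to\ell_Z$. Hence
$\varepsilon$ is a weak equivalence. So is $\pi$, because
$\ell\circ E(\pi)=\ell_Z$.
\end{proof}

\section{The fundamental $\omega$-groupoid of a space}

\begin{paragr}
Let $\Top$ denote compactly generated spaces. The balls $B^n$, with their
inclusions as hemispheres, define a realization functor $b_!$ from
$\omega$-graphs to $\Top$. It sends $\partial\overline n\to\overline n$ to
$S^{n-1}\subset B^n$. Its right adjoint $b^*$ is given by
$b^*(X)_n=\Hom(B^n,X)$. For a tree $T=\langle T_1,\dots,T_m\rangle$, the
finite CW-complex $B^T=b_!(T)$ consists of the suspensions of the $B^{T_r}$
joined end to end, so it is contractible by induction.

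Batanin's topological $\omega$-operad $B$ acts on $b^*(X)$, naturally in $X$
\cite[Section 9]{Ba}. As in \cite{Ci}, a \emph{$B$-operad} means an
$\omega$-operad $A$ with a map of $\omega$-operads $A\to B$. Restricting the
action to $A$ lifts $b^*$ to a functor
$$\Pi^A_\infty:\Top\To\alg_A,\qquad\text{with}\quad
\nerf_A\Pi^A_\infty(X)(T)=\Hom(B^T,X).$$
The existence of this lift is all that we use about $B$.
\end{paragr}

\begin{prop}\label{recover}
Let $A$ be a contractible $B$-operad. For any space $X$, the simplicial sets
$N(\joyal_A/\Pi^A_\infty(X))$ and $\sing X$ are joined by a chain of weak
equivalences, natural in $X$.
\end{prop}

\begin{proof}
Let $F$ be the simplicial presheaf with
$F_n=\nerf_A\Pi^A_\infty(X^{\varDelta^n})$, where $\varDelta^n$ is the
topological simplex. Thus
$$F(T)_n=\Hom(B^T\times\varDelta^n,X).$$
The constant maps $X\to X^{\varDelta^n}$ give a map
$\nerf_A\Pi^A_\infty(X)\to F$. Each point of $X^{\varDelta^n}$ gives a map
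from the terminal algebra $\Pi^A_\infty(\ast)$ to
$\Pi^A_\infty(X^{\varDelta^n})$, whence a map from the constant presheaf
$\sing X$ to $F$. Taking homotopy colimits, we obtain
$$N(\joyal_A/\Pi^A_\infty(X))\To\|F\|\longleftarrow
N\joyal_A\times\sing X\To\sing X .$$

For the first map, fix $n$. Evaluation at a vertex $X^{\varDelta^n}\to X$ is
a trivial Serre fibration, so by adjunction its image under $b^*$ is a
trivial fibration. By Corollary \ref{trivfib}, it induces a weak equivalence
$\|F_n\|\to N(\joyal_A/\Pi^A_\infty(X))$. The section given by constant maps
is then a weak equivalence as well. For the second map, fix $T$. Then
$\sing X\to F(T)=\sing(X^{B^T})$ is a weak equivalence, since $B^T$ is
contractible. By \ref{defwe}, the first two maps are therefore weak
equivalences. So is the third, since $\joyal_A$ is contractible.
\end{proof}

\begin{thm}[D.-C. Cisinski]\label{main}
For every contractible $B$-operad $A$, the functor $\Pi^A_\infty$ preserves
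weak equivalences and induces an equivalence of categories
$$\ho(\Top)\To\ho(\alg_A).$$
\end{thm}

\begin{proof}
Propositions \ref{we} and \ref{recover} show that $\Pi^A_\infty$ preserves
weak equivalences, and that the composite
$$\ho(\Top)\xrightarrow{\ \Pi^A_\infty\ }\ho(\alg_A)
\xrightarrow{\ E\ }\ho(\cat)\xrightarrow{\ N\ }\ho(\sset)$$
is isomorphic to the equivalence $\sing$. Here $E$ is an equivalence by
Theorem \ref{algcat}, and $N$ is one by a classical theorem of Quillen
\cite[Chapter VI, \S3]{Il}. Hence $\Pi^A_\infty$ is an equivalence.
\end{proof}

\begin{paragr}
Take for $A$ Leinster's universal contractible $\omega$-operad $K$
\cite[Section 9.2]{Le}, with a map $K\to B$ as in \cite{Ci}. Let $\ogrp$ be
the full subcategory of $\alg_K$ on the \emph{weak $\omega$-groupoids}, the
algebras all of whose cells are weakly invertible \cite[9.5]{Ba}. It
contains every $\Pi^K_\infty(X)$ \cite[Theorem 9.1]{Ba}. Inverting the weak
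equivalences of \ref{defwe} in this subcategory gives $\ho(\ogrp)$. By
Propositions \ref{we} and \ref{recover}, $\Pi^K_\infty$ descends to a
functor
$$\Pi_\infty:\ho(\Top)\To\ho(\ogrp).$$
\end{paragr}

\begin{cor}[D.-C. Cisinski]\label{groupoids}
Up to natural isomorphism, $\Pi_\infty$ has a left inverse, which sends $C$
to the classifying space of $\joyal_K/C$. In particular, $\Pi_\infty$ is
faithful and conservative.
\end{cor}

\begin{proof}
This formula defines a functor $\ho(\ogrp)\to\ho(\Top)$ by Proposition
\ref{we}, and it is a left inverse by Proposition \ref{recover}.
\end{proof}

\begin{thebibliography}{BMW}

\bibitem[AM1]{AM1} D.~Ara and G.~Maltsiniotis, \emph{Le type d'homotopie de
la $\infty$-cat\'egorie associ\'ee \`a un complexe simplicial},
arXiv:1503.02720.

\bibitem[AM2]{AM2} D.~Ara and G.~Maltsiniotis, \emph{Comparaison des nerfs
$n$-cat\'egoriques}, arXiv:2010.00266.

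\bibitem[Ba]{Ba} M.~A.~Batanin, \emph{Monoidal globular categories as a
natural environment for the theory of weak $n$-categories}, Adv. Math.
\textbf{136} (1998), 39--103.

\bibitem[Be]{Be} C.~Berger, \emph{A cellular nerve for higher categories},
Adv. Math. \textbf{169} (2002), 118--175.

\bibitem[BMW]{BMW} C.~Berger, P.-A.~Melli\`es and M.~Weber, \emph{Monads
with arities and their associated theories}, J. Pure Appl. Algebra
\textbf{216} (2012), 2029--2048.

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits,
completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Ch]{Ch} J.~Chiche, \emph{Un Th\'eor\`eme A de Quillen pour les
$2$-foncteurs lax}, arXiv:1211.2319.

\bibitem[Ci]{Ci} D.-C.~Cisinski, \emph{Batanin higher groupoids and homotopy
types}, arXiv:math/0604442.

\bibitem[DS]{DS} D.~Dugger and D.~I.~Spivak, \emph{Rigidification of
quasi-categories}, Algebr. Geom. Topol. \textbf{11} (2011), 225--261.

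\bibitem[ER]{ER} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial
spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem[Ga]{Ga} A.~Gagna, \emph{Strict $n$-categories and augmented
directed complexes model homotopy types}, Adv. Math. \textbf{331} (2018);
arXiv:1612.04450.

\bibitem[GJ]{GJ} P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy
theory}, Progress in Math. 174, Birkh\"auser, 1999.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Pursuing stacks}, manuscript, 1983.

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations II},
Lecture Notes in Math. 283, Springer, 1972.

\bibitem[Le]{Le} T.~Leinster, \emph{Higher operads, higher categories},
London Math. Soc. Lecture Note Ser. 298, Cambridge Univ. Press, 2004.

\bibitem[OA]{OA} OpenAI, \emph{The Grothendieck homotopy hypothesis via
elementary expansions}, preprint, September 2026,
\texttt{github.com/openai/math}.

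\bibitem[Qu]{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory I}, in Lecture
Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{Homotopy colimits in the category of
small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979),
91--109.

\end{thebibliography}
\end{document}
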